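\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Fully nonlinear KdV-type equations]{A short proof of well-posedness
for fully nonlinear KdV-type evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhunov, Ambrose, and Wright proved that fully nonlinear third-order evolution
equations are locally well-posed in $H^7(\R)$ when the dispersion is
nondegenerate and balances the backwards diffusion. We give a short,
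self-contained proof under the same hypotheses. The main simplification is that
two solutions can be compared in $L^2$ by Taylor's theorem and one interpolation
inequality, so that the equation for their difference is never differentiated.
This comparison, with a gauged energy estimate in $H^7$ and $H^8$, yields
existence, uniqueness, and continuous dependence.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:main}
u_t=f(u_{xxx},u_{xx},u_x,u,x,t),\qquad u(\cdot,0)=u_0,
\end{equation}
for a real-valued function on the line. In the linearization of \eqref{eq:main},
the third-order term is dispersive, while the second-order term may act as a
backwards heat operator. Akhunov, Ambrose, and Wright \cite{AAW} gave conditions
under which the first effect compensates for the second, and showed that
\eqref{eq:main} is then locally well-posed in $H^7(\R)$. Our purpose is to
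simplify the proof of their theorem.

Craig, Kappeler, and Strauss \cite{CKS} had earlier treated \eqref{eq:main} by
weighted energy estimates, under a sign condition on the diffusion. Akhunov
studied quasilinear systems \cite{Akh13} and found a sharp condition for linear
equations \cite{Akh14}. Ambrose and Wright \cite{AW} considered the periodic
case, and Harrop-Griffiths \cite{HG} reached lower regularity for semilinear
equations. Quasilinear Hamiltonian equations were studied by Mietka \cite{Mie}
and, with paradifferential calculus, by Iandoli \cite{Ian}. The closest later
work known to us is that of Roy \cite{Roy} on fully nonlinear equations on the
torus. Like \cite{AAW}, it relies on gauged estimates for differences of
regularized solutions and on the method of Bona and Smith \cite{BSm}.

Much of the labor in \cite{AAW} goes into comparing two solutions. Their
difference is estimated in $H^3$, using an expansion of the third derivative of
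the equation into $59$ terms, and then again in $H^7$. The second estimate needs
a bound in $H^{11}$, which has its own case analysis. We need none of these three
steps. If $f$ is expanded about one solution, then the error is quadratic in the
difference $w$ and its first three derivatives. The $L^2$ norm of the error is
therefore at most a constant times
\begin{equation}\label{eq:key}
\norm{w}_{H^3}\norm{w}_{H^4}\le\norm{w}_{L^2}\norm{w}_{H^7}.
\end{equation}
On bounded subsets of $H^7$, the error thus behaves like a term of order zero.
The resulting $L^2$ estimate gives both the convergence of approximate solutions
and uniqueness. It also controls the high frequencies of the solution by those of
the data, and this gives continuity in $H^7$.

The other ingredients are known. The gauge is that of \cite{Akh14,AAW}; see also
\cite{CKS,AW}. From \cite{AAW} we also take the use of two regularizations, the
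norm $\norm{u}_{H^7}+\eps\norm{u}_{H^8}$, and the separation of the size of the
gauge from the size of its derivatives. Estimating quadratic errors by
interpolation is familiar from Nash--Moser theory \cite{Ham}. Our high-frequency
bound is an instance of the nonlinear interpolation of Tartar \cite{Tar} and of
Bona and Scott \cite{BSc}. The principle that a weak Lipschitz bound and a tame
bound together imply continuity of a quasilinear flow is developed by Ifrim and
Tataru \cite{IT}, and is proved in general by Alazard, Burq, Ifrim, Tataru, and
Zuily \cite{ABITZ}. In our setting it reduces to one application of Tonelli's
theorem. No result from any of these papers is assumed below.

Section \ref{sec:statement} states the theorem, and Section \ref{sec:reg}
constructs approximate solutions. The linear estimate is proved in Section
\ref{sec:lin}. We apply it to derivatives in Section \ref{sec:apriori} and to
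differences in Section \ref{sec:limit}, where the proof is completed.

\section{Statement of the result}\label{sec:statement}

Let $z=(z_3,z_2,z_1,z_0)$. For functions $g(z,x,t)$ and $v(x)$, we write
\[
g[v]=g(v_{xxx},v_{xx},v_x,v,x,t).
\]
We call $g$ \emph{bounded locally in $z$} if it is bounded on
$\{|z|\le k\}\times\R\times[-1,1]$ for every $k$. Nondegeneracy of the dispersion
at time $t$ is measured by
\[
\lambda(v,t)=\norm{1/f_{z_3}[v]}_{L^\infty_x}.
\]
The hypotheses of \cite{AAW} are the following.
\begin{description}
\item[Condition (A1)] The function $f$ lies in $C^1_tC^{11}_zW^{11,\infty}_x$,
with $\dt^\alpha\partial_z^\beta\dx^\gamma f$ bounded locally in $z$ for
$\alpha\le1$ and $|\beta|,\gamma\le11$.
\item[Condition (A2)] There are functions
$g_D(z_2,z_1,z_0,x,t)\in C^1_tC^0_zL^\infty_x$ and
$g_H(z,x,t)\in C^1_tC^2_zL^\infty_x$ such that
\begin{equation}\label{eq:A2}
\frac{f_{z_2}[v]}{f_{z_3}[v]}=\dx\big(g_D[v]\big)+g_H[v].
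\end{equation}
Here $\dt^\alpha g_D$ and $\dt^\alpha\partial_z^\beta g_H$ are bounded locally in
$z$ for $\alpha\le1$ and $|\beta|\le2$, and both $g_H$ and $\nabla_zg_H$ vanish
at $z=0$.
\item[Condition (A3)] The function $f$ vanishes at $z=0$.
\end{description}
We need \eqref{eq:A2} only for $v\in H^7$ with $\lambda(v,t)<\infty$. For such
$v$, it shows that $g_D[v]$ has a representative continuous in $x$, which is the
one we use. For $R,\Lambda>0$, let
\[
\D(R,\Lambda)=\{u_0\in H^7:\ \norm{u_0}_{H^7}\le R,\ \lambda(u_0,0)\le\Lambda\}.
\]

\begin{thm}[Akhunov, Ambrose, and Wright]\label{thm:main}
Assume (A1)--(A3). For all $R,\Lambda>0$ there is a time $T=T(R,\Lambda)>0$ with
the following properties.
\begin{itemize}
\item For each $u_0\in\D(R,\Lambda)$, problem \eqref{eq:main} has a classical
solution $u\in C([-T,T];H^7)$.
\item It has no other solution in $C([-T,T];H^7)$.
\item The map $u_0\mapsto u$ is continuous from $\D(R,\Lambda)\subset H^7$ to
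$C([-T,T];H^7)$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:open}
By (A1), the map $v\mapsto f_{z_3}[v]$ is Lipschitz from bounded subsets of $H^4$
to $L^\infty$. Hence, if $u_0\in H^7$ and $\lambda_0=\lambda(u_0,0)<\infty$, then
$\D(\norm{u_0}_{H^7}+1,2\lambda_0)$ is a neighborhood of $u_0$ in $H^7$. This
gives the formulation in \cite{AAW}, with $T=T(\norm{u_0}_{H^7},\lambda_0)$ and
with continuity along every sequence converging to $u_0$.
\end{rem}

\subsection{Notation}
We fix $R$ and $\Lambda$, put $\D=\D(R,\Lambda)$, and write
$\norm{v}_s^2=\int(1+\xi^2)^s|\hat v|^2\,d\xi$, so that $\norm{\cdot}_0$ is the
$L^2$ norm. We use freely the Sobolev and interpolation inequalities
\[
\norm{v}_{W^{k,\infty}}\le C\norm{v}_{k+1},\qquad
\norm{v}_s\le\norm{v}_0^{1-s/7}\norm{v}_7^{s/7}\quad(0\le s\le7).
\]
The cases $s=3$ and $s=4$ multiply to give \eqref{eq:key}. Constants $C$ depend
only on $f,g_D,g_H,R,\Lambda$, and, increasingly, on any displayed arguments.
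Constants $K$ may also depend on the parameter $M$ of Definition
\ref{def:control} below.

The function $-f(z,x,-t)$ satisfies (A1)--(A3) whenever $f$ does. It is therefore
enough to work with $t\ge0$.

\section{Regularizations}\label{sec:reg}

\subsection{Data regularization}
For real $N\ge1$, let $P_N$ be the Fourier projection onto $\{|\xi|\le N\}$, and
let $Q_N=1-P_N$. For $u_0\in\D$ we have $\norm{Q_Nu_0}_4\le RN^{-3}$. By Remark
\ref{rem:open}, there is an $N_0=N_0(R,\Lambda)\ge2$ such that
\begin{equation}\label{eq:data}
P_Nu_0\in\D(R,2\Lambda),\qquad\norm{P_Nu_0}_8\le2NR\qquad(u_0\in\D,\ N\ge N_0).
\end{equation}

\subsection{Parabolic regularization}
For $u_0\in\D$ and $N\ge N_0$, we consider the problem
\begin{equation}\label{eq:reg}
u_t=f[u]-\eps\dx^4u,\qquad u(0)=P_Nu_0,\qquad\eps=N^{-8}.
\end{equation}

We first record the form of the chain rule that we use. For $1\le n\le9$, the
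derivative $\dx^n(f[v])$ is the sum of $(\dx^nf)[v]$ and finitely many terms
\begin{equation}\label{eq:chain}
(\partial_{z,x}^\mu f)[v]\;\dx^{j_1}v\cdots\dx^{j_m}v,\qquad
j_1\ge\dots\ge j_m,\qquad\sum_i(j_i-3)_+\le n,
\end{equation}
with $m\ge1$ and $|\mu|\le n$. This follows by induction: a further derivative
either raises one $j_i$ by one, or falls on the coefficient and creates at most
one new factor, of order at most $4$. In particular,
\begin{equation}\label{eq:orders}
j_1\le n+3,\qquad j_i\le3+\lfloor n/2\rfloor\quad(i\ge2).
\end{equation}

\begin{lem}\label{lem:map}
For $1\le n\le9$, the map $(t,v)\mapsto f[v]$ is Lipschitz from bounded subsets
of $[-1,1]\times H^{n+3}$ to $H^n$. Moreover,
\begin{equation}\label{eq:map}
\norm{(\dx^\gamma f)[v]}_0\le C(\norm{v}_4)\norm{v}_3\quad(0\le\gamma\le9),
\qquad\norm{f[v]}_9\le C(\norm{v}_8)\norm{v}_{12}.
\end{equation}
\end{lem}

\begin{proof}
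For bounded $z$, the functions $\dx^\gamma f$ and $\dt\dx^\gamma f$ are uniformly
Lipschitz in $z$, and they vanish at $z=0$. This gives the first bound, and shows
that $(\dx^\gamma f)[v]\in L^2$ is Lipschitz in $(t,v)$ on bounded sets. In each
term \eqref{eq:chain}, put $\dx^{j_1}v$ in $L^2$ and the other factors in
$L^\infty$. By \eqref{eq:orders}, $j_i\le\min(7,n+2)$ for $i\ge2$. The second
bound follows, and so does the Lipschitz property, upon changing one factor at a
time.
\end{proof}

\begin{prop}\label{prop:parab}
Problem \eqref{eq:reg} has a solution $u^N\in C(I;H^{12})\cap C^1(I;H^8)$, where
either $I=[0,1]$, or $I=[0,T^*)$ with $0<T^*\le1$ and $\norm{u^N}_8$ unbounded on
$I$.
\end{prop}

\begin{proof}
The semigroup $S(t)=e^{-\eps t\dx^4}$ has symbol $e^{-\eps t\xi^4}$, so
$\norm{S(t)v}_{12}\le C(1/\eps)t^{-3/4}\norm{v}_9$ for $0<t\le1$. By Lemma
\ref{lem:map}, the equation
\[
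u(t)=S(t)P_Nu_0+\int_0^tS(t-s)f[u](s)\,ds
\]
can be solved by contraction in $C([0,\tau];H^{12})$, with $\tau$ depending only
on $\eps$ and a bound for the $H^{12}$ norm of the data. The solution satisfies
\eqref{eq:reg}, so it is $C^1$ with values in $H^8$. It can be continued, up to
time $1$, as long as $\norm{u}_{12}$ stays bounded.

Suppose that $\norm{u}_8$ is bounded on $[0,T^*)$. For $\tau<T^*$ and $\nu>0$,
let $Y=\sup_{t\le\tau}e^{-\nu t}\norm{u(t)}_{12}$. By \eqref{eq:map},
\[
Y\le\norm{P_Nu_0}_{12}+BY\int_0^\infty s^{-3/4}e^{-\nu s}\,ds,
\]
with $B$ independent of $\tau$ and $\nu$. For large $\nu$ the last term is at
most $Y/2$. Thus $\norm{u}_{12}$ is also bounded on $[0,T^*)$.
\end{proof}

\section{A linear estimate}\label{sec:lin}

Given $u$, we set $a=f_{z_3}[u]$, $b=f_{z_2}[u]$, $c=f_{z_1}[u]$, and
\[
L_n[u]=a\,\dx^3+(b+na_x)\,\dx^2+\Big(c+nb_x+\tfrac{n(n-1)}2a_{xx}\Big)\dx,
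\qquad n\in\{0,7,8\}.
\]
We will apply $L_0$ to differences, and $L_7$ and $L_8$ to derivatives.

\begin{defn}\label{def:control}
A function $u\in C([0,\tau];H^7)\cap C^1([0,\tau];H^4)$ is
\emph{$M$-controlled} if $u(0)\in\D(R,2\Lambda)$ and
$\norm{u}_7+\norm{u_t}_4\le M$ on $[0,\tau]$.
\end{defn}

It is essential that the constant $C_0$ in the next theorem does not depend on
$M$.

\begin{thm}\label{thm:lin}
There is a constant $C_0=C_0(R,\Lambda)$, and for each $M$ a time $T_M\in(0,1]$,
with the following property. Let $u$ be $M$-controlled on $[0,\tau]$, where
$\tau\le T_M$. If $0\le\eps\le1$ and
$w\in C([0,\tau];H^4)\cap C^1([0,\tau];L^2)$ satisfies
\[
w_t=L_n[u]w-\eps\dx^4w+h,
\]
then
\[
\norm{w(t)}_0\le C_0\Big(\norm{w(0)}_0+\int_0^t\norm{h(s)}_0\,ds\Big),
\qquad0\le t\le\tau.
\]
\end{thm}

We first construct the gauge, in the form of a weight for the $L^2$ norm.

\begin{lem}\label{lem:gauge}
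If $T_M$ is small enough, then for each such $u$ there is a positive function
$\rho$ on $\R\times[0,\tau]$, of class $C^1$ in $t$, such that
\[
3(\rho a)_x=2\rho\,(b+na_x),\qquad C^{-1}\le\rho\le C,\qquad
\norm{\rho}_{W^{3,\infty}_x}+\norm{\rho_t}_{L^\infty_x}\le K.
\]
\end{lem}

\begin{proof}
By (A1), the functions $a,b,c$ are bounded by $K$ in $W^{3,\infty}_x$, and
$|a_t|\le K$. For small $T_M$ we therefore have $|a|\ge1/(3\Lambda)$. The
differential equation is solved by
\[
\rho=|a|^{2n/3-1}e^{2\Gamma/3},\qquad
\Gamma=\int_0^x\frac ba\,dy=g_D[u]\Big|_0^x+\int_0^xg_H[u]\,dy.
\]
The first formula for $\Gamma$ shows that $\rho$ is $C^1$ in $t$ and that
$\norm{\dx\log\rho}_{W^{2,\infty}_x}\le K$. We claim that
\begin{equation}\label{eq:Gamma}
|\Gamma(x,0)|\le C,\qquad|\Gamma_t|\le K.
\end{equation}
This gives $|\dt\log\rho|\le K$ and $|\log\rho|\le C+Kt$, so the lemma follows
once $KT_M\le1$.

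For bounded $z$, condition (A2) and Taylor's theorem show that $g_H$ and
$\dt g_H$ are $O(|z|^2)$, and that $\nabla_zg_H$ is $O(|z|)$. Hence
$\norm{g_H[u]}_{L^1_x}\le C$ at $t=0$, which proves the first bound in
\eqref{eq:Gamma}. Also,
\[
\norm{\dt(g_H[u])}_{L^1_x}\le K\big(\norm{u}_3^2+\norm{u}_3\norm{u_t}_3\big)\le K.
\]
It remains to show that $g_D[u]$ is Lipschitz in $t$ with constant $K$. This
would be immediate from a bound on $\nabla_zg_D$. As (A2) does not state one, we
use a cutoff instead.

Since $\dt g_D$ is bounded, we may freeze the explicit time variable at $t$. Fix
a smooth function $\chi$ equal to $0$ near $(-\infty,-1]$ and to $1$ near
$[0,\infty)$. Given a point $x$ and a time $s$, let
\[
v=u(t),\qquad\psi=\chi(\cdot-x)\big(u(s)-u(t)\big),\qquad
G=f_{z_2}/f_{z_3}-g_H.
\]
Then $\norm{\psi}_4\le K|s-t|$. For $s$ close to $t$, it follows that
$|f_{z_3}[v+\theta\psi]|\ge1/(4\Lambda)$, and so
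$|(\nabla_zG)[v+\theta\psi]|\le K$, for $0\le\theta\le1$. Now $v+\psi$ equals
$u(t)$ near $x-1$ and equals $u(s)$ near $x$. Integrating \eqref{eq:A2} for
$v+\psi$ and for $v$, we obtain
\[
\big|g_D[u(s)](x)-g_D[u(t)](x)\big|
=\Big|\int_{x-1}^x\big(G[v+\psi]-G[v]\big)\,dy\Big|\le K|s-t|.
\]
This proves \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Write $\rho L_n[u]=p_3\dx^3+p_2\dx^2+p_1\dx$. By Lemma \ref{lem:gauge}, we have
$\norm{p_j}_{W^{j,\infty}_x}\le K$ and $3\dx p_3=2p_2$. Integration by parts gives
\[
2\int\rho w\,L_n[u]w
=\int(3\dx p_3-2p_2)w_x^2-\int(\dx^3p_3-\dx^2p_2+\dx p_1)w^2\le K\norm{w}_0^2.
\]
Similarly, since $\norm{w_x}_0^2\le\norm{w}_0\norm{w_{xx}}_0$,
\begin{align*}
-\int\rho w\,\dx^4w&=-\int\rho w_{xx}^2+\int\rho_{xx}(w_x^2-ww_{xx})\\
&\le-C^{-1}\norm{w_{xx}}_0^2+K\norm{w}_0\norm{w_{xx}}_0\le K\norm{w}_0^2.
\end{align*}
Together with $|\rho_t|\le K$, these bounds show that $E=\int\rho w^2$ satisfies
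$E'\le KE+CE^{1/2}\norm{h}_0$. By Gronwall's inequality,
\[
E(t)^{1/2}\le e^{Kt}\Big(E(0)^{1/2}+C\int_0^t\norm{h}_0\,ds\Big).
\]
To conclude, decrease $T_M$ so that $KT_M\le1$, and use $C^{-1}\le\rho\le C$.
\end{proof}

\section{Nonlinear {\it a priori} estimates}\label{sec:apriori}

The goal of this section is the following bound, which is uniform in $N$.

\begin{prop}\label{prop:uniform}
There are $M$ and $T\in(0,T_M]$, depending only on $R$ and $\Lambda$, such that
for all $u_0\in\D$ and $N\ge N_0$, the solution $u^N$ exists and is
$M$-controlled on $[0,T]$, with
\begin{equation}\label{eq:uniform}
\sup_{[0,T]}\norm{u^N}_n\le C\norm{P_Nu_0}_n,\qquad n=7,8.
\end{equation}
\end{prop}

\subsection{Reduction to the linear estimate}

\begin{lem}\label{lem:deriv}
For $v\in H^{12}$ and $n=7,8$,
\[
\big\|\dx^n(f[v])-L_n[v]\dx^nv\big\|_0\le C(\norm{v}_7)\norm{v}_n.
\]
\end{lem}

\begin{proof}
By \eqref{eq:orders}, only the first factor $\dx^{j_1}v$ in \eqref{eq:chain} can
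have order greater than $n$. Thus
\[
\dx^n(f[v])=\sum_{j=1}^3A_j\,\dx^{n+j}v+h,
\]
where $A_j$ and $h$ involve at most $n$ derivatives of $v$. The remainder $h$
consists of $(\dx^nf)[v]$ and the terms \eqref{eq:chain} with $j_1\le n$.

To find $A_j$ at a point $x_0$, take $\varphi\in C_c^\infty$ vanishing at $x_0$
along with its first $n$ derivatives. Replacing $v$ by $v+\theta\varphi$ changes
neither $A_j(x_0)$ nor $h(x_0)$. Differentiating at $\theta=0$ and using the
Leibniz rule, we find that at $x_0$,
\[
\sum_{j=1}^3A_j\,\dx^{n+j}\varphi
=\dx^n\Big(\sum_{j=0}^3f_{z_j}[v]\,\dx^j\varphi\Big)=L_n[v]\dx^n\varphi.
\]
The three numbers $\dx^{n+j}\varphi(x_0)$ are arbitrary, so the $A_j$ are the
coefficients of $L_n[v]$.

It remains to estimate $h$. The term $(\dx^nf)[v]$ is covered by \eqref{eq:map}.
In the other terms, put $\dx^{j_1}v$ in $L^2$ and the remaining factors in
$L^\infty$. This gives the required bound when $j_i\le6$ for all $i\ge2$. By
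\eqref{eq:chain}, the only other case is $n=8$ and $j_1=j_2=7$, with all further
orders at most $3$. There we use
$\norm{(\dx^7v)^2}_0\le C\norm{v}_7\norm{v}_8$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniform}}
Write $u=u^N$ and $X(t)=\norm{u(t)}_7+\eps\norm{u(t)}_8$. By \eqref{eq:data},
$X(0)\le2R$. Suppose that $X\le A$ on an interval $[0,\tau]\subset I$, where $A$
will be chosen below. By \eqref{eq:data}, \eqref{eq:reg}, and Lemma
\ref{lem:map}, the function $u$ is $M$-controlled there for some $M=M(A)$, and
$\norm{u_t}_0\le K\norm{u}_4$.

Assume $\tau\le T_M$. We estimate $\norm{\dx^nu}_0$ by Theorem \ref{thm:lin} and
Lemma \ref{lem:deriv}, and we estimate $\norm{u}_0$ by integrating $u_t$. The
result is
\[
\sup_{[0,\tau]}\norm{u}_n\le C_1\norm{P_Nu_0}_n+K_1\tau\sup_{[0,\tau]}\norm{u}_n,
\qquad n=7,8,
\]
where $K_1$ depends on $A$ but $C_1\ge1$ does not. Choose $A=5C_1R$, and then
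$T=\min\{T_M,1/(2K_1)\}$. If $\tau\le T$, we obtain
\[
\sup_{[0,\tau]}\norm{u}_n\le2C_1\norm{P_Nu_0}_n,\qquad
\sup_{[0,\tau]}X\le2C_1X(0)<A.
\]
Since $X$ is continuous and $X(0)<A$, it never reaches $A$ on $I\cap[0,T]$. These
bounds therefore hold on all of $I\cap[0,T]$, and Proposition \ref{prop:parab}
shows that $[0,T]\subset I$. \qed

\section{Passage to the limit}\label{sec:limit}

From now on $T$ is the time from Proposition \ref{prop:uniform}, and suprema are
taken over $[0,T]$. The next lemma does for differences what Lemma
\ref{lem:deriv} does for derivatives.

\begin{lem}\label{lem:taylor}
For $v,w\in H^7$,
\[
\big\|f[v+w]-f[v]-L_0[v]w\big\|_0\le C(\norm{v}_7+\norm{w}_7)\,\norm{w}_0.
\]
\end{lem}

\begin{proof}
By Taylor's theorem, the function on the left equals
$f_{z_0}[v]w+O\big(\sum_{j\le3}|\dx^jw|^2\big)$. Its $L^2$ norm is at most a
constant times $\norm{w}_0+\norm{w}_3\norm{w}_4$. Now apply \eqref{eq:key}.
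\end{proof}

\begin{prop}\label{prop:compare}
Let $u_0\in\D$ and $N\ge N_0$. If $v\in C([0,T];H^7)\cap C^1([0,T];L^2)$ and
$\sup\norm{v}_7\le B$, then
\begin{equation}\label{eq:compare}
\sup\norm{v-u^N}_0\le
C(B)\big(\norm{v(0)-P_Nu_0}_0+\sup\norm{v_t-f[v]}_0+N^{-8}\big).
\end{equation}
\end{prop}

\begin{proof}
The difference $w=v-u^N$ satisfies $w_t=L_0[u^N]w+h$, where
\[
h=\big(f[v]-f[u^N]-L_0[u^N]w\big)+\big(v_t-f[v]\big)+N^{-8}\dx^4u^N.
\]
By Lemma \ref{lem:taylor} and \eqref{eq:uniform},
$\norm{h}_0\le C(B)\norm{w}_0+\norm{v_t-f[v]}_0+CN^{-8}$. Apply Theorem
\ref{thm:lin} with $\eps=0$, and then Gronwall's inequality.
\end{proof}

The gauge in this proof is built from $u^N$ alone, so no nondegeneracy is
required of $v$.

\begin{prop}\label{prop:limit}
For $u_0\in\D$, the functions $u^N$ converge in $C([0,T];H^4)$ as $N\to\infty$.
The limit $u$ satisfies $\sup\norm{u}_7\le C$ and
\begin{equation}\label{eq:tail}
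\sup\norm{Q_{2r}u}_7\le C\big(\norm{Q_{\sqrt r}\,u_0}_7+r^{-1/2}\big),
\qquad r\ge N_0.
\end{equation}
\end{prop}

\begin{proof}
Taking $v=u^{N'}$ with $N'\ge N$ in \eqref{eq:compare}, we get
\[
\sup\norm{u^{N'}-u^N}_0\le C\big(\norm{Q_Nu_0}_0+N^{-8}\big).
\]
Thus $u^N$ converges in $C([0,T];L^2)$, and this inequality also holds with the
limit $u$ in place of $u^{N'}$. The uniform $H^7$ bound passes to $u$ by weak
compactness, and interpolation gives convergence in $C([0,T];H^4)$.

Fix $t$. Using the $H^8$ bound in \eqref{eq:uniform}, we have for every real
$N\ge N_0$
\begin{align*}
\norm{Q_Nu(t)}_0&\le\norm{u(t)-u^N(t)}_0+N^{-8}\norm{u^N(t)}_8\\
&\le C\big(\norm{Q_Nu_0}_0+N^{-8}\norm{P_Nu_0}_8+N^{-8}\big).
\end{align*}
We square the outer inequality, multiply by $N^{13}$, and integrate over
$N\ge r$. By Tonelli's theorem, for any $v\in H^7$,
\[
\int_r^\infty N^{13}\norm{Q_Nv}_0^2\,dN
=\frac1{14}\int_{|\xi|>r}\big(|\xi|^{14}-r^{14}\big)|\hat v|^2\,d\xi,
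\]
and this lies between $C^{-1}\norm{Q_{2r}v}_7^2$ and $\norm{Q_rv}_7^2$. In the
same way,
\[
\int_r^\infty N^{-3}\norm{P_Nu_0}_8^2\,dN
=\int\frac{1+\xi^2}{2\max(r,|\xi|)^2}\,(1+\xi^2)^7|\hat u_0|^2\,d\xi
\le\norm{Q_{\sqrt r}\,u_0}_7^2+\frac{R^2}r,
\]
because the fraction in the integrand is at most $1$ everywhere and at most $1/r$
for $|\xi|\le\sqrt r$. Finally, $\int_r^\infty N^{-3}\,dN\le1/r$. These bounds
give \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $u$ be the limit from Proposition \ref{prop:limit}. The
functions $P_{2r}u$ belong to $C([0,T];H^7)$. By \eqref{eq:tail} they converge to
$u$ in $H^7$, uniformly in $t$, so $u\in C([0,T];H^7)$. Integrating
\eqref{eq:reg} in time and letting $N\to\infty$, we obtain from Lemma
\ref{lem:map} that
\[
u(t)=u_0+\int_0^tf[u](s)\,ds,\qquad f[u]\in C([0,T];H^4).
\]
Hence $u\in C^1([0,T];H^4)$ is a classical solution.

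\emph{Uniqueness.} Any solution $v\in C([0,T];H^7)$ of $v_t=f[v]$ lies in
$C^1([0,T];H^4)$, by Lemma \ref{lem:map}. Letting $N\to\infty$ in
\eqref{eq:compare} gives
\begin{equation}\label{eq:lip}
\sup\norm{v-u}_0\le C(\sup\norm{v}_7)\,\norm{v(0)-u_0}_0.
\end{equation}
In particular, $v=u$ if $v(0)=u_0$.

\emph{Continuous dependence.} Let $u$ and $v$ be the solutions with data
$u_0,v_0\in\D$. Write $v-u=P_{2r}(v-u)+Q_{2r}v-Q_{2r}u$. Apply \eqref{eq:lip} to
the first term and \eqref{eq:tail} to the other two. Since
$\norm{Q_{\sqrt r}\,v_0}_7\le\norm{Q_{\sqrt r}\,u_0}_7+\norm{v_0-u_0}_7$, we find
\[
\sup\norm{v-u}_7\le
C\big(r^7\norm{v_0-u_0}_7+\norm{Q_{\sqrt r}\,u_0}_7+r^{-1/2}\big),\qquad r\ge N_0.
\]
Let $v_0\to u_0$ in $H^7$, and then let $r\to\infty$.

After decreasing $T$ if necessary, time reversal gives the same three conclusions
on $[-T,0]$. The two halves of the solution have the same value $u_0$ and the
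same time derivative $f[u_0]$ at $t=0$, so they form a classical solution on
$[-T,T]$.
\end{proof}

\end{document}
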